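\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}

\title[Restricted coefficients without major arcs]{Counting irreducible polynomials with restricted coefficients without major arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Porritt's asymptotic formula for the number of irreducible polynomials over $\F_q$ whose coefficients avoid a given set. The only deep input is Weil's bound for character sums. The main term comes from the zero frequency alone, and a single estimate handles all the others. The proof gives a wider range and a smaller error term, and after changing one exponent it allows a positive proportion of $\F_q$ to be forbidden.
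\end{abstract}

\maketitle

\section{Introduction}

The coefficients of an irreducible polynomial over a finite field are expected to behave randomly, except that the constant term cannot vanish. Porritt~\cite{Por} confirmed this for the event that the coefficients avoid a small set, giving a counterpart in $\F_q[t]$ of Maynard's work on primes with missing digits~\cite{May1,May2}. Our purpose is to give a simpler proof.

For a set $\R\subset\F_q$ of size $s$, let $N(\R,n)$ count the monic irreducible polynomials of degree $n$ with no non-leading coefficient in $\R$. Put $\Lambda=1$ if $0\in\R$, and $\Lambda=1-1/(q-s)$ otherwise.

\begin{theorem}\label{thm}
If $q\geq 500$, $n\geq 2500$ and $s\leq\sqrt q-1$, then
\[
N(\R,n)=\frac{q}{q-1}\frac{(q-s)^n}{n}\left(\Lambda+O\big(q^{-\sqrt n/4}\big)\right),
\]
with an absolute implied constant.
\end{theorem}

\begin{remark}
The main theorem of~\cite{Por} is this formula with error $O(q^{-\sqrt n/7})$, for $q\geq500$, $n\geq100(\log q)^2$ and $s<\sqrt q/2$. Since $100(\log 500)^2>2500$, it is contained in Theorem~\ref{thm}. We do not revisit the supplementary results of~\cite{Por} on small $q$, small $n$ or intervals $\R$.
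\end{remark}

With a different exponent in H\"older's inequality, the same proof passes the barrier at $s\approx\sqrt q$ with no assumption on the structure of $\R$. We are not aware of an earlier result in this range.

\begin{theorem}\label{thm2}
Let $0<\delta<1/5$ and let $q$ be large in terms of $\delta$. If $s\leq(1/5-\delta)q$ and $n\geq2$, then
\[
N(\R,n)=\frac{q}{q-1}\frac{(q-s)^n}{n}\left(\Lambda+O\big(e^{-c\sqrt n}\big)\right),
\]
where $c>0$ and the implied constant depend only on $\delta$.
\end{theorem}

The closest earlier work is~\cite{Por} and the thesis of Moses~\cite{Mos}. Ar\'evalo and Lal\'in~\cite{ArLa} have since adapted Porritt's argument to other bases. Porritt and Moses both quote an asymptotic formula for exponential sums over irreducibles, due to Hayes~\cite{Hay2} and Pollack~\cite{Pol}. They sum its main terms over the major arcs and treat its error term separately by an $L^1$ bound.

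Our proof is also Fourier analytic, and also rests on Weil's theorem, but it needs no such formula. We approximate each non-zero frequency using a denominator whose degree is deliberately too small. The would-be main term then vanishes by a translation, leaving one upper bound for all non-zero frequencies (Lemma~\ref{l2}). On the usual major arcs this bound is wasteful, but H\"older's inequality and Parseval's identity make up the loss. As a result there is no Farey dissection, no Ramanujan sum, no estimate for the totient and no cut-off between small and large denominators.

Several ingredients are borrowed. The passage to multiplicative characters in Lemma~\ref{l1} goes back to Hayes~\cite{Hay2}, and the finite Fourier expansion is used in~\cite{Mos}. Lemma~\ref{l3} recasts two known facts, that rational functions of small height are well spaced and that their expansions have no long runs of zeros; compare~\cite[Lemma~7]{Pol},~\cite[Lemmas~3 and~4]{Por} and especially~\cite[Section~3]{Mos}, where the two are already combined. Interpolating between a pointwise bound and Parseval's identity is a standard device.

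\section{Definitions and set up}

Throughout, $n\geq2$, and $f_i$ is the coefficient of $t^i$ in $f\in\F_q[t]$. The letter $P$ runs over the monic irreducibles of degree $n$, of which there are $\pi(n)=q^n/n+O(q^{n/2})$.

We quote one result. Let $g$ be monic and $\ell\geq0$. Call two monic polynomials equivalent if they are congruent modulo $g$ and have the same $\ell$ coefficients after the leading one, absent coefficients being read as $0$. The classes coprime to $g$ form an abelian group $G$ under multiplication, of order $q^\ell\phi(g)$, where $\phi(g)=|(\F_q[t]/(g))^\times|$; see~\cite{Hay1}. Weil's Riemann hypothesis for curves gives, for each non-trivial character $\chi$ of $G$,
\begin{equation}\label{weil}
\Big|\sum_P\chi(P)\Big|\leq\frac{\ell+\deg g+1}{n}\,q^{n/2}.
\end{equation}
For this form of the statement see~\cite[Lemma~3.1]{Gor}.

Fix a non-trivial additive character $\psi$ of $\F_q$. Put $\R^c=\F_q\setminus\R$ and $k=q-s$, and assume $s\leq q/2$. For $r\in\F_q$ let
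\[
w(r)=\frac1k\sum_{a\in\R^c}\psi(-ar),\qquad\text{so that}\qquad \mathbf 1_{\R^c}(x)=\frac kq\sum_{r\in\F_q}w(r)\psi(rx).
\]
Let $\rho\in(0,1]$ be any number with $\rho\geq s/k$. We have $w(0)=1$ and
\begin{equation}\label{w}
\max_{r\neq0}|w(r)|\leq\rho,\qquad \sum_{r\neq0}|w(r)|^2\leq\rho.
\end{equation}
The first bound holds because, for $r\ne0$, the sum over $\R^c$ is minus the sum over $\R$. The second is Parseval's identity $\sum_r|w(r)|^2=q/k$.

A \emph{frequency} is a vector $\xi=(\xi_1,\dots,\xi_{n-1})\in\F_q^{n-1}$. Write
\[
\xi(f)=\sum_{i=1}^{n-1}\xi_if_i,\qquad W(\xi)=\prod_{i=1}^{n-1}w(\xi_i),\qquad S(\xi)=\sum_{P}\mathbf 1_{\R^c}(P_0)\,\psi(\xi(P)).
\]
Expanding the conditions on $P_1,\dots,P_{n-1}$ gives
\begin{equation}\label{fourier}
N(\R,n)=(k/q)^{n-1}\sum_\xi W(\xi)S(\xi).
\end{equation}
At most $q^{n+1}$ pairs of monic polynomials of degree $n$ agree outside the constant term, so orthogonality also gives
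\begin{equation}\label{parseval}
\sum_\xi|S(\xi)|^2\leq q^{2n}.
\end{equation}

Let $h$ be a polynomial of degree $e$ with $h_0\neq0$. We say that $\xi$ \emph{obeys} $h$ if $\xi(v)=0$ for every multiple $v$ of $th$ with $\deg v<n$. Equivalently, $\xi$ satisfies the linear recurrence
\begin{equation}\label{rec}
h_0\xi_j+h_1\xi_{j+1}+\dots+h_e\xi_{j+e}=0\qquad(1\leq j<n-e).
\end{equation}
The \emph{level} of $\xi$ is the least degree of a polynomial that it obeys, or $\lfloor n/2\rfloor$ if this is smaller. Let $X_d$ be the set of frequencies of level $d$. Then $X_0=\{0\}$.

\section{Lemmas}

The first lemma says that irreducibles are equidistributed against any bounded function with enough periods.

\begin{lemma}\label{l1}
Let $g$ be monic and let $1\leq m\leq n-\deg g$. Let $U$ be the set of monic polynomials of degree $n$ coprime to $g$. Suppose that $\Phi:U\to\mathbb C$ satisfies $|\Phi|\leq1$, and that $\Phi(f+gu)=\Phi(f)$ whenever $\deg u<m$. Then
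\[
\Big|\sum_P\Phi(P)-\frac{\pi(n)}{|U|}\sum_{f\in U}\Phi(f)\Big|\leq q^{n-m/2}.
\]
\end{lemma}

\begin{proof}
Take $\ell=n-m-\deg g$. Two elements of $U$ are equivalent exactly when they differ by $gu$ with $\deg u<m$. Since $|U|=q^m|G|$, each class of $G$ contains $q^m$ elements of $U$, and $\Phi$ is a function on $G$. Write $\Phi=\sum_\chi c_\chi\chi$. Every $P$ lies in $U$, so the trivial character contributes $\pi(n)$ times the mean of $\Phi$. Each other character has $|\sum_P\chi(P)|\leq q^{n/2}$ by~\eqref{weil}. Finally $\sum|c_\chi|^2\leq1$, so $\sum|c_\chi|\leq|G|^{1/2}\leq q^{(n-m)/2}$ by the Cauchy--Schwarz inequality.
\end{proof}

Next we show that $S$ is small at high levels.

\begin{lemma}\label{l2}
If $d\geq1$ and $\xi\in X_d$, then $|S(\xi)|\leq q^{n-(d-1)/2}$.
\end{lemma}

\begin{proof}
Put $m=d-1$. The bound is trivial if $m=0$, so let $m\geq1$. There is a monic $g$ of degree at most $m$ with
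\[
\xi(tg)=\xi(t^2g)=\dots=\xi(t^mg)=0,
\]
since these are $m$ homogeneous linear equations in $m+1$ unknowns. As $m+\deg(tg)\leq2d-1\leq n$, Lemma~\ref{l1} applies with modulus $tg$ to $\Phi(f)=\mathbf 1_{\R^c}(f_0)\psi(\xi(f))$. It remains to see that $\sum_{f\in U}\Phi(f)=0$.

Write $g=t^ih$ with $h_0\neq0$. Since $\deg h<d$, the frequency $\xi$ does not obey $h$. So some multiple $v$ of $th$ has $\deg v<n$ and $\xi(v)\neq0$, and after scaling $v$ we may assume $\psi(\xi(v))\neq1$. Every irreducible factor of $tg$ divides $v$, so translation by $v$ permutes $U$. It also multiplies $\Phi$ by $\psi(\xi(v))$. Hence the sum vanishes.
\end{proof}

In the other direction, low levels carry little of the weight $W$.

\begin{lemma}\label{l3}
Let $1\leq\alpha\leq2$ and $K=1+q^{1-\alpha/2}\rho^{\alpha/2}$. For $1\leq d\leq n/2$,
\[
\Big(\sum_{\xi\in X_d}|W(\xi)|^\alpha\Big)^{1/\alpha}\leq K^{2d/\alpha}\rho^{\,n/(2d)-2}.
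\]
\end{lemma}

\begin{proof}
By~\eqref{w} and H\"older's inequality, $\sum_r|w(r)|^\alpha\leq K$. If $d=\lfloor n/2\rfloor$, then $n-1\leq2d$ and $n/(2d)\leq2$, and we simply sum over all frequencies.

For smaller $d$, elements $\xi,\xi'$ of $X_d\cup\{0\}$ that agree in $2d$ consecutive places are equal. Indeed, they obey polynomials $h,h'$ of degree at most $d$, so $\xi-\xi'$ obeys $hh'$. The recurrence~\eqref{rec} for $hh'$ has order at most $2d$ and can be run in both directions, so $2d$ consecutive zeros force $\xi-\xi'=0$.

Starting from the left, cut the places $1,\dots,n-1$ into $\lfloor (n-1)/(2d)\rfloor\geq n/(2d)-1$ blocks of length $2d$, ignoring any remainder. Each $\xi\in X_d$ has a non-zero entry in every block, so~\eqref{w} gives
\[
|W(\xi)|\leq\rho^{\,n/(2d)-2}\,|w(\xi_1)\cdots w(\xi_{2d})|.
\]
The first block determines $\xi$. Raising to the power $\alpha$ and summing over all possible first blocks proves the lemma.
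\end{proof}

\section{Proof of Theorem~\ref{thm}}

The set $\R^c$ has $k\Lambda$ non-zero elements. Lemma~\ref{l1} with $g=t$, $m=n-1$ and $\Phi(f)=\mathbf 1_{\R^c}(f_0)$ therefore gives
\[
S(0)=\frac{k\Lambda}{q-1}\frac{q^n}{n}+O\big(q^{(n+1)/2}\big).
\]
Put $T_d=q^{-n}\sum_{\xi\in X_d}|W(\xi)S(\xi)|$. Since $k\geq q/2$, the identity~\eqref{fourier} becomes
\begin{equation}\label{main}
N(\R,n)=\frac{q}{q-1}\frac{k^n}{n}\big(\Lambda+O(\mathcal E)\big),\qquad \mathcal E=nq^{(1-n)/2}+n\sum_{1\leq d\leq n/2}T_d.
\end{equation}

As $s\leq\sqrt q-1$, we may take $\rho=q^{-1/2}$. With $\alpha=4/3$ this makes $K=2$ in Lemma~\ref{l3}. By Lemma~\ref{l2} and~\eqref{parseval}, we have $\sum_{\xi\in X_d}|S(\xi)|^4\leq q^{4n-d+1}$. H\"older's inequality now gives
\[
T_d\leq q^{-n}\Big(\sum_{\xi\in X_d}|W(\xi)|^{4/3}\Big)^{3/4}\Big(\sum_{\xi\in X_d}|S(\xi)|^4\Big)^{1/4}
\leq 2^{3d/2}\,q^{5/4-d/4-n/(4d)}.
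\]
Since $q\geq500>2^{26/3}$, we have $2^{3/2}\leq q^{1/4-1/13}$. Also $d/13+n/(4d)\geq\sqrt{n/13}$ for every $d$. Hence
\[
T_d\leq q^{5/4-\sqrt{n/13}}\qquad\text{and}\qquad\mathcal E\ll n^2q^{5/4-\sqrt{n/13}}.
\]
Finally $1/\sqrt{13}>0.277$, and $5/4\leq0.025\sqrt n$ for $n\geq2500$. So $\mathcal E\ll n^2q^{-0.252\sqrt n}\ll q^{-\sqrt n/4}$, which proves the theorem. \qed

\section{Proof of Theorem~\ref{thm2}}

Only the estimate for $T_d$ in~\eqref{main} changes. Take $\rho=(1-5\delta)/(4+5\delta)<1/4$. Define $\alpha$ by $q^{1-\alpha/2}=4$, so that $1<\alpha<2$ for $q>16$, and $\alpha\to2$ as $q\to\infty$. For large $q$ we then have
\[
K=1+4\rho^{\alpha/2}\leq2\lambda,
\]
with $\lambda<1$ depending only on $\delta$. Let $1/\alpha+1/\beta=1$, so that $\beta>2$. Lemma~\ref{l2} and~\eqref{parseval} give
\[
\Big(\sum_{\xi\in X_d}|S(\xi)|^\beta\Big)^{1/\beta}\leq q^{n-(d-1)(1/2-1/\beta)}=q^n\,4^{-(d-1)/\alpha}.
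\]
By H\"older's inequality and Lemma~\ref{l3},
\[
T_d\leq4^{1/\alpha}\lambda^{2d/\alpha}\rho^{\,n/(2d)-2}\leq 4\rho^{-2}\lambda^d\rho^{\,n/(2d)}\leq4\rho^{-2}e^{-2c\sqrt n},
\]
where $c=\big(\tfrac12\log(1/\lambda)\log(1/\rho)\big)^{1/2}$. Thus $\mathcal E\ll_\delta e^{-c\sqrt n}$, as required. \qed

\begin{remark}
If $q\geq500$ and $s\leq q/8$, we can take $\rho=1/7$. Then $\alpha/2>0.77$ and $K<1.9$, so the formula of Theorem~\ref{thm2} holds throughout this range with absolute constants.
\end{remark}

\end{document}
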